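# Universality of the Casimir force in ordered O(n) films at finite n

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dantchev, Krech, and Dietrich showed that the Casimir force of lattice $O(n)$ models has no nonuniversal term of order $L^{-2}$, for $n=\infty$ and at one-loop order. We prove this for the full nonlinear nearest-neighbor model at low temperatures, for every $n\ge2$ and $d\ge3$. In zero field the force in a periodic film has exact order $L^{-d}$. Its amplitude is that of $n-1$ free Goldstone modes, up to an error that vanishes as a power of the temperature. The estimate is uniform in the thickness and extends to nonzero fields. For the XY and Heisenberg models we also prove exact universality at fixed temperature: in a weak field the force converges to the free-field scaling function of $L/\xi$.

## I. INTRODUCTION

A medium with long-ranged fluctuations exerts a force on the boundaries that confine it. The fluctuations may be those of the electromagnetic vacuum [1], of an order parameter near a critical point [2], or of the Goldstone modes of an ordered phase [3]. In a $d$-dimensional film of thickness $L$ the force per area is expected to decay as $L^{-d}$, with an amplitude independent of microscopic details.

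Chen and Dohm [4] found a cutoff-dependent force of order $L^{-2}$, which would dominate for $d>2$. Dantchev, Krech, and Dietrich [5] traced it to a cusp of the dispersion relation $\omega(k)$ at the cutoff and showed that it is absent on a lattice. Their argument concerns the sum $\sum_k\ln[\tau+\omega(k)]$. It is therefore exact for $n=\infty$, but for finite $n$ it covers only the one-loop order. They also anticipated that Goldstone modes govern the finite-size behavior below $T_c$. Here we establish both conclusions nonperturbatively at low temperatures.

### A. The model

Unit vectors $S_x\in\mathbb R^n$ occupy a periodic box with sides $\mathbf L=(L_1,\dots,L_d)$ and $V$ sites. With $N=n-1$ and a fixed unit vector $e$,

$$
\mathcal H=\frac\beta2\sum_{\langle xy\rangle}|S_x-S_y|^2+\beta\tau\sum_x(1-e\cdot S_x),\qquad
Z=\int e^{-\mathcal H}\prod_x\Big(\frac\beta{2\pi}\Big)^{N/2}dS_x. \tag{1.1}
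$$

Here $\beta$ is the exchange coupling in units of $k_BT$, and $\tau\in[0,1]$ is the magnetic field in units of that coupling. Let $p$ and $p_L$ be the limits of $V^{-1}\ln Z$ in the bulk and in the geometry $L\times\infty^{d-1}$. The excess free energy and the Casimir force, per area and per $k_BT$, are

$$
f_{\rm ex}(L)=-L(p_L-p),\qquad F(L)=f_{\rm ex}(L)-f_{\rm ex}(L+1). \tag{1.2}
$$

One free field with correlation length $\xi$ produces the force $-L^{-d}\vartheta(L/\xi)$, where

$$
\vartheta(x)=\int\frac{d^{d-1}q}{(2\pi)^{d-1}}\frac{\sqrt{q^2+x^2}}{e^{\sqrt{q^2+x^2}}-1},\qquad
\vartheta(0)=(d-1)\frac{\Gamma(d/2)\zeta(d)}{\pi^{d/2}}. \tag{1.3}
$$

### B. Earlier work

For $d\ge3$, the exact results obtained since Ref. [5] concern Gaussian, mean-field, and $n=\infty$ models [6,7]. Finite $n$ has been treated by effective Lagrangians [8] and by renormalized perturbation theory [9,10]. A rigorous universality theorem for the Casimir amplitude exists for weakly perturbed two-dimensional Ising models [11].

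For the model (1.1), low-temperature expansions of correlations at fixed sites are known to be asymptotic [12,13]. Balaban's multiscale analysis controls the long-distance behavior of spin correlations [14]. The Casimir force requires $p_L-p$ to a precision better than $L^{-d}$ at fixed $\beta$, and we know of no earlier proof of such an estimate for this model.

We build on the doubling argument, or "purity bootstrap," introduced in the proof of the Haldane gap [15] and extended to higher dimensions by Grover [16]. That argument establishes a spectral gap, whereas our system is gapless. The main new step is to divide out the Goldstone modes while keeping an approximate representation as the trace of a positive operator.

### C. Results

Throughout, $n\ge2$ and $d\ge3$. The constants $\beta_0,C,c>0$ depend only on $n$ and $d$, and $\beta\ge\beta_0$ is large.

**Theorem 1.** *For all $\beta\ge\beta_0$, $\tau\in[0,1]$, and $L\ge8$, with $x=L\sqrt\tau$,*

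$$
\big|L^dF(L)+(n-1)\vartheta(x)\big|\le C\big(\beta^{-1/(8d)}+L^{-1}\big), \tag{1.4}
$$

$$
0\le-L^dF(L)\le Ce^{-cx}. \tag{1.5}
$$

**Theorem 2.** *Let $n=2$ or $3$ and fix $\beta\ge\beta_0$. For small $\tau>0$ there is a length $\xi=\tau^{-1/2}[1+O(\beta^{-1/4})]$, independent of $L$, such that for every $x_0>0$*

$$
\lim_{\tau\to0}\ \sup_{L\ge x_0\xi}\big|L^dF(L)+(n-1)\vartheta(L/\xi)\big|=0. \tag{1.6}
$$

In Eq. (1.6) the temperature and the lattice enter only through $\xi$. Theorem 1 is proved in Sec. II and Theorem 2 in Sec. III. Section IV summarizes the results and their limitations.

## II. FINITE-SIZE BEHAVIOR OF THE FREE ENERGY

### A. Spin waves and infrared bounds

Let $\omega(k)=\sum_j2(1-\cos k_j)$ be the symbol of the lattice operator $-\Delta$, and let $P$ be the projection onto $e^\perp$. Put $M=V^{-1}\sum_xS_x$ and $u=M/|M|$. Let $R_u$ be the rotation in the $(e,u)$ plane that takes $e$ to $u$. We write

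$$
S_x=R_u(\zeta_xe+\beta^{-1/2}\phi_x),\qquad \phi_x\perp e,\qquad\sum_x\phi_x=0. \tag{2.1}
$$

Given $(\zeta,\phi)$, the direction $u$ has the density $e^{-K|M|(1-e\cdot u)}/U(K|M|)$, where

$$
K=\beta\tau V,\qquad U(K)=\int du\,e^{-K(1-e\cdot u)}.
$$

One has $0\le-KU'/U\le C$, and $U(K)=(2\pi/K)^{N/2}[1+O(1/K)]$ for $K\ge1$. We compare $Z$ with the spin-wave partition function (cf. Ref. [8]):

$$
Z_0=\Big(\frac{\beta V}{2\pi}\Big)^{N/2}U(K)\prod_{k\ne0}[\tau+\omega(k)]^{-N/2},\qquad
w=\ln\frac Z{Z_0},\qquad\delta=\beta^{-1/4}. \tag{2.2}
$$

**Lemma 1.** *If $V\le\beta^{1/8}$, then $|w|\le\delta$.*

*Proof.* Let $\rho=V\ln\beta$, and consider the region where all $|\phi_x|\le\rho$ and all $\zeta_x>0$. There the measure in Eq. (1.1) is

$$
(\beta V/2\pi)^{N/2}\,|M|^N\prod_x\zeta_x^{-1}\,du\,d\phi\,(2\pi)^{-N(V-1)/2},
$$

where $d\phi$ is Lebesgue measure on zero-sum fields. The energy is

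$$
\mathcal H=\tfrac12(\phi,(\tau-\Delta)\phi)+K|M|(1-e\cdot u)+O(V\rho^4/\beta).
$$

Since $V\rho^4/\beta=o(\delta)$ and the Gaussian variance of each component of $\phi_x$ is at most $V$, this region contributes $Z_0[1+o(\delta)]$.

Outside the region two spins differ by at least $\rho/(2\sqrt\beta)$, so $\mathcal H\ge\rho^2/(8V)$. The contribution is at most $(C\beta)^{NV/2}e^{-V\ln^2\beta/8}$. This is $o(\delta)Z_0$ because $Z_0\ge e^{-CV}$. ∎

In each lattice direction $Z=\operatorname{Tr}\mathcal T^{L_i}$, with a positive semidefinite transfer operator $\mathcal T$. For even sides, Gaussian domination [17] gives

$$
\langle e^{\sqrt\beta(f,S)}\rangle\le e^{(f,(-\Delta)^{-1}f)/2}\qquad\text{if }\sum_xf_x=0. \tag{2.3}
$$

We also need the massive version,

$$
\langle e^{\sqrt\beta(f,S)}\rangle\le e^{(f,(\tau-\Delta)^{-1}f)/2}\qquad\text{if }f\perp e,\ \tau>0. \tag{2.4}
$$

To derive it, write $\mathcal H(S)=\frac\beta2(S-e,(\tau-\Delta)(S-e))$ and let $Z[g]$ be the integral of $e^{-\mathcal H(S-g)}$. The standard reflection argument [17] bounds $Z[g]$ by its largest value on the constant functions $g\equiv g_x$. For constant $g\perp e$ one has $|S_x-e-g|\ge|S_x-e'|$ with $e'=(e+g)/|e+g|$. Hence $Z[g]\le Z[0]$, which is Eq. (2.4) for $f=\sqrt\beta(\tau-\Delta)g$.

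We call a torus with even sides *admissible at scale* $\ell\ge4$ if its sides lie in $[\ell,8\ell]$, except possibly one short side $L$ with $L<\ell\le(\beta L)^{d+1}$. On such tori $V/\ell^2$ is at least the shortest side, and $V^{-1}\sum_{k\ne0}1/\omega(k)\le C\ln\beta$. Since $1-|M|^2=V^{-1}\sum_x|S_x-M|^2$, Eq. (2.3) gives

$$
\langle1-|M|\rangle\le C\beta^{-1}\ln\beta. \tag{2.5}
$$

Let $M_j$ be the mean spin of a layer normal to a long direction. Then

$$
{\rm Prob}(|M|<0.9)+{\rm Prob}(|M_j-M|>0.1)\le Ce^{-c\beta V/\ell^2}\le C\beta^{-1}(\beta V)^{-N/2}. \tag{2.6}
$$

The bound on the second probability follows directly from Eq. (2.3). For the first, average Eq. (2.3) over zero-sum white noise of variance $\omega_*/2$, where $\omega_*=\min_{k\ne0}\omega(k)\ge c/\ell^2$. This yields $\langle e^{\beta\omega_*V(1-|M|^2)/4}\rangle\le e^{C\omega_*V\ln\beta}$, and Markov's inequality applies. The last inequality in Eq. (2.6) uses admissibility.

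### B. Gaussian approximation on all length scales

Take an admissible torus with a long side $L_1=Js$, where $J\in\{2,4,8\}$. Mark the $J$ layers $x_1=js$, and denote the restriction of a field $\psi$ to layer $j$ by $\psi_j$. For transverse momenta $q$ define

$$
2\cosh\gamma_q=2+\tau+\omega(q),\qquad b(q)=\frac{\sinh\gamma_q}{\sinh s\gamma_q}.
$$

Let $b_0$ be $b$ at $\tau=0$. As operators on a layer, $0\le b\le b_0\le b_0(0)=1/s$. Moreover $\operatorname{Tr}b_0\le C/s$, because $\gamma_q\ge c|q|$ and the momenta have spacing at least $c/s$. We set

$$
\|\psi\|^2=\sum_j(\psi_j,b_0\psi_j),\qquad Q(\psi)=2\|\psi\|^2+\sum_{j\bmod J}(\psi_j,b\psi_{j+1}), \tag{2.7}
$$

so that $\|\psi\|^2\le Q(\psi)\le3\|\psi\|^2$. Let $\phi^G$ be the $N$-component zero-sum Gaussian field with covariance $(\tau-\Delta)^{-1}$.

**Lemma 2.** *Each moment of $\|\phi\|$ and of $\|\phi^G\|$ is uniformly bounded. If $Q'$ is a scalar quadratic form, applied componentwise, with $0\le Q'\le3\|\cdot\|^2$, then*

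$$
\langle e^{-Q'(\phi)}\rangle=\mathbb E\,e^{-Q'(\phi^G)}+O(\beta^{-1/3}\ln\beta).
$$

*Proof.* Let $f$ be supported on the marked layers, let $f^\circ$ be $f$ minus its mean, and put $g=(\tau-\Delta)^{-1}f^\circ$. At each $q$, the Green function between any two layers, with the zero mode removed, is bounded by $L_1^{-1}\sum_{k_1:(k_1,q)\ne0}1/\omega(k_1,q)\le Cs$. The Cauchy–Schwarz inequality in each layer gives

$$
\sum_x|f^\circ_x||g_x|\le Cs\,(f,f). \tag{2.8}
$$

By Eqs. (2.3) and (2.8), $\beta\|S-M\|^2$ is a sum of squares of sub-Gaussian variables whose variance bounds add up to at most $Cs\operatorname{Tr}b_0\le C$. Its moments are therefore bounded, and it dominates $\|\phi\|^2$. The same argument applies to $\phi^G$.

We may assume $K\ge K_0=\beta^{2/3}$. Indeed, $Q'(\phi)$ is rotation invariant. For such observables, raising $K$ to $K_0$ reweights the measure by an increasing function of $|M|$ with logarithmic derivative at most $K_0$. By Eq. (2.5), the average changes by $O(K_0\beta^{-1}\ln\beta)$. The Gaussian covariance changes by a relative amount $O(K_0/\beta)$.

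For $K\ge K_0$, Eq. (2.5) and the bound $-KU'/U\le C$ give

$$
\langle|u-e|^2\rangle+(1-m)\le C\beta^{-2/3},\qquad m=\langle e\cdot S_x\rangle.
$$

Since $\|\phi-\sqrt\beta P(S-M)\|\le|u-e|\sqrt\beta\|S-M\|$, we can replace $\phi$ by $\sqrt\beta P(S-M)$ at a cost $O(\beta^{-1/3})$.

Now take $f\perp e$, with components labeled by $\alpha$, and define

$$
X_\alpha=\sqrt\beta(f^{\circ\alpha},S^\alpha),\quad X=\sum_\alpha X_\alpha,\quad
\sigma_\alpha^2=(f^{\circ\alpha},g^\alpha),\quad\sigma^2=\sum_\alpha\sigma_\alpha^2.
$$

Let $\partial_\alpha$ generate the rotation of each $S_x$ from $e$ toward the axis $\alpha$ by the angle $\beta^{-1/2}g_x^\alpha$, and let $Y_\alpha=\partial_\alpha\mathcal H$. Integration by parts gives $\langle Y_\alpha\,\cdot\,\rangle=\langle\partial_\alpha\,\cdot\,\rangle$. As in Mermin's argument [18],

$$
\langle Y_\alpha^2\rangle=\langle\partial_\alpha^2\mathcal H\rangle\le\sigma_\alpha^2,\qquad
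\langle X_\alpha Y_\alpha\rangle=m\sigma_\alpha^2. \tag{2.9}
$$

Equation (2.4) gives $\langle X_\alpha^2\rangle\le\sigma_\alpha^2$, so $\langle(X_\alpha-Y_\alpha)^2\rangle\le2(1-m)\sigma_\alpha^2$.

Differentiate $\chi(t)=\langle e^{itX}\rangle$, replace the factor $X$ by $\sum_\alpha Y_\alpha$, and integrate by parts. Since $\partial_\alpha X=\sum_xf_x^{\circ\alpha}g_x^\alpha\,e\cdot S_x$, we obtain for $0\le t\le1$

$$
|\chi'(t)+t\sigma^2\chi(t)|\le C\sigma\sqrt{1-m}+(1-m)\sum_x|f_x^\circ||g_x|.
$$

Thus $|\chi(1)-e^{-\sigma^2/2}|\le C\beta^{-1/3}[1+s(f,f)]$. Averaging over a Gaussian $f$ with covariance $2Q'$, for which $s\,\mathbb E(f,f)\le C$, proves the lemma. ∎

### C. Removal of the Goldstone modes

**Lemma 3.** *Suppose that three tori with a common cross section and long sides $L_1=t,2t,4t$ are admissible. Then there is a positive semidefinite trace-class operator $B$ such that*

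$$
|w(L_1=jt)-\ln\operatorname{Tr}B^j|\le\delta,\qquad j=1,2,4. \tag{2.10}
$$

*Proof.* Put $s=t/2$ and $J=2j$, and insert the weight

$$
W=e^{-Q(\sqrt\beta PS)}\prod_{i=1}^J\mathbf 1[e\cdot M_i>0].
$$

Then $Z\langle W\rangle=\operatorname{Tr}\mathcal A^J$. The kernel of $\mathcal A$ is that of $\mathcal T^s$, multiplied by the two indicators and by

$$
\exp[-(\psi,b\psi')-(\psi,b_0\psi)-(\psi',b_0\psi')],
$$

where $\psi,\psi'$ are the values of $\sqrt\beta PS$ on the two layers. This kernel is real, symmetric, and bounded, so $\mathcal A^2$ is positive semidefinite and of trace class.

The form $Q$ is chosen to decouple the Gaussian theory. Integrating out the layers between two marked ones produces the coupling $e^{(\psi_i,b\psi_{i+1})}$, which $e^{-Q}$ cancels. Therefore

$$
\int e^{-\frac12(\psi,(\tau-\Delta)\psi)-Q(\psi)}\prod_x\frac{d\psi_x}{(2\pi)^{N/2}}=\kappa^J,
$$

with $\kappa$ independent of $J$. Set $B=(\mathcal A/\kappa)^2$. Separating the constant mode $y$ of $\psi$, we find $e^w=(I_0/I)\operatorname{Tr}B^j$, where

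$$
I=\Big(\frac{\beta V}{2\pi}\Big)^{N/2}U(K)\langle W\rangle,\qquad
I_0=\Big(\frac V{2\pi}\Big)^{N/2}\mathbb E\int dy\,e^{-\tau V|y|^2/2-Q(y+\phi^G)}.
$$

It remains to show that $I/I_0=1+o(\delta)$.

Let $\Theta=V(\tau+s^{-2})\ge c$. For constant $y$ one has $\|y\|^2=V|y|^2/s^2$. Completing the square gives

$$
\int dy\,e^{-\tau V|y|^2/2-Q(y+\psi)}=C_Q\,e^{-Q'(\psi)}, \tag{2.11}
$$

with $0\le Q'\le Q$ and $c\le C_Q\Theta^{N/2}\le C$. By Jensen's inequality, $I_0\ge c(V/\Theta)^{N/2}\ge c$.

In $I$ we integrate first over $u$ at fixed $(\zeta,\phi)$:

$$
I=\Big\langle\frac{U(K)}{U(K|M|)}\Big(\frac{\beta V}{2\pi}\Big)^{N/2}\int du\,e^{-K|M|(1-e\cdot u)}\,W\Big\rangle.
$$

The first ratio lies in $[|M|^C,1]$. By Eq. (2.6), at a cost $O(1/\beta)$ we may assume that $|M|\ge0.9$ and all $|M_i-M|\le0.1$. Directions with $|Pu|\ge1/2$ then have $W\le e^{-c\beta V/\ell^2}$ and are equally negligible. For $|Pu|<1/2$ the indicators select exactly the cap $e\cdot u>0$.

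On this cap put $y=\sqrt\beta Pu$ and $r=\sqrt\Theta|y|$, so that $du=\beta^{-N/2}dy/(e\cdot u)$. The integrand is $e^{-v_1^2}$, which we compare with $e^{-v_0^2}$:

$$
v_1^2=\frac{\tau V|M||y|^2}{1+e\cdot u}+Q(\zeta y+PR_u\phi),\qquad
v_0^2=\frac{\tau V|y|^2}2+Q(y+\phi).
$$

The means of $\zeta$ on the marked layers are at least $0.8$, so $\|\zeta y\|\ge0.8\|y\|$. Hence $v_0,v_1\ge cr-\|\phi\|$.

Let $\epsilon^2$ be $(1-|M|)^2$ plus the mean of $(1-\zeta_x)^2$ over the marked sites. Since $b_0\le1/s$, we have $\|(1-\zeta)y\|\le\epsilon\|y\|$. On $e^\perp$, the map $PR_u$ differs from the identity by at most $1-e\cdot u\le Cr^2/\beta$. The triangle inequality gives

$$
|v_1-v_0|\le C(\epsilon+r^2/\beta)(r+\|\phi\|).
$$

We now use $|e^{-v_1^2}-e^{-v_0^2}|\le C|v_1-v_0|e^{-\min(v_0,v_1)^2/2}$ to replace $v_1$ by $v_0$. We also replace the prefactors by one, extend the integral to all $y$, and restore the excluded configurations. The total error is at most

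$$
C(V/\Theta)^{N/2}\big\langle(\epsilon+\beta^{-1})(1+\|\phi\|)^{N+3}\big\rangle.
$$

Translation invariance gives $\langle\epsilon^2\rangle\le3\langle1-|M|\rangle$, so this is $O(I_0\sqrt{\ln\beta/\beta})$. What remains is $I_0$ with $\phi$ in place of $\phi^G$. Equation (2.11) and Lemma 2 complete the proof. ∎

### D. Doubling the system size

We let $d'$ sides grow, with $d'=d$ for the bulk and $d'=d-1$ for a film. Write $2_i\mathbf L$ for the torus with side $i$ doubled, and define

$$
D_i(\mathbf L)=2w(\mathbf L)-w(2_i\mathbf L).
$$

Let $\mathcal D(\ell)$ be $D_i$ when $L_i=\ell$ and the other growing sides equal $2\ell$. Let $w[\ell]$ be $w$ when all growing sides equal $\ell$. The next lemma is the argument of Refs. [15,16] with an error term added.

**Lemma 4.** *Let $w$ be any function that is symmetric in the growing sides. Suppose it satisfies Eq. (2.10), with an error $\theta\ge0$ in place of $\delta$, for $t\in\{\ell,2\ell\}$ and the other growing sides in $\{\ell,2\ell,4\ell\}$. There are constants $\eta_0,C_1>0$, depending only on $d$, such that $\eta=|\mathcal D(\ell)|+\theta\le\eta_0$ implies*

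$$
|\mathcal D(2\ell)|\le3\theta+C_1\eta^2,\qquad
\big|w[4\ell]-2^{d'}w[2\ell]\big|\le C_1(\theta+\eta^2). \tag{2.12}
$$

*Proof.* Put $\delta_j=\ln[(\operatorname{Tr}B^j)^2/\operatorname{Tr}B^{2j}]\ge0$. Normalize the largest eigenvalue of $B$ to one and write $\operatorname{Tr}B=1+r$. Then $1+r\le e^{\delta_1}$ and $\delta_2\le2\ln(1+r^2)$. Thus $\delta_2\le3\delta_1^2$ if $\delta_1\le1/4$. It follows that $D_i\ge-3\theta$ and, for small $D_i(\mathbf L)$ and $\theta$,

$$
|D_i(2_i\mathbf L)|\le3\theta+3[D_i(\mathbf L)+3\theta]^2. \tag{2.13}
$$

Let $\mathcal D_k$ be $D_i$ when $L_i=\ell$, $k$ other growing sides equal $4\ell$, and the rest equal $2\ell$. Let $\mathcal D_k'$ be its value after $L_i$ is doubled. The identity

$$
D_i(2_j\mathbf L)=2D_i(\mathbf L)-2D_j(\mathbf L)+D_j(2_i\mathbf L)
$$

gives $\mathcal D_{k+1}\le2\mathcal D_k+6\theta+\mathcal D_k'$. Together with Eq. (2.13), induction yields $|\mathcal D_k|\le C\eta$ and $|\mathcal D_k'|\le3\theta+C\eta^2$ for $k<d'$. Finally,

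$$
\mathcal D(2\ell)=\mathcal D'_{d'-1},\qquad 2^{d'}w[2\ell]-w[4\ell]=\sum_{k<d'}2^{d'-1-k}\mathcal D_k'.\qquad∎
$$

### E. The Casimir force

We now prove Theorem 1. Call $L$ *regular* if $L=2^k\ell_0$ with $k\ge1$, $\ell_0$ even, and $4\le\ell_0\le\beta^{1/(8d)}/2$. Let $p^0$ and $p_L^0$ be the bulk and film limits of $V^{-1}\ln Z_0$.

Lemma 1 gives $|\mathcal D(\ell_0)|\le3\delta$. By Lemmas 3 and 4, the bound $|\mathcal D|\le4\delta$ persists under every doubling. Dividing the second inequality in Eq. (2.12) by the volume and summing the geometric series, we obtain

$$
\ln Z-pV=\ln Z_0-p^0V+O(\delta) \tag{2.14}
$$

on every cube of regular side. The bounds on $\mathcal D_0$ and $\mathcal D_0'$ extend this to such cubes with one side halved or doubled.

Next keep one side equal to a regular $L$ and let the others grow. The initial value $\mathcal D(L/2)$ is the same as in the bulk. The tori remain admissible until the lateral size $L_\parallel$ exceeds $(\beta L)^{d+1}$, and along the way $w/V$ changes by $O(\delta L^{-d})$.

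At that size, $V^{-1}\ln Z=p_L+O(\beta/L_\parallel)$, because cutting a bond changes $\ln Z$ by at most $2\beta$. A Riemann-sum estimate gives $V^{-1}\ln Z_0=p_L^0+O(\ln(\beta L_\parallel)/L_\parallel)$. Both errors are $O(\delta L^{-d})$. Using Eq. (2.14) and $\prod_{k_1}(2\cosh\gamma-2\cos k_1)=4\sinh^2(L\gamma/2)$, we find for regular $L$

$$
f_{\rm ex}(L)=f_0(L)+O(\delta L^{1-d}),\qquad
f_0(L)=N\int_{[-\pi,\pi]^{d-1}}\frac{d^{d-1}q}{(2\pi)^{d-1}}\ln(1-e^{-L\gamma_q}). \tag{2.15}
$$

The function $f_0$ is $NL$ times the one-loop quantity $\Delta U$ of Ref. [5].

Since $\ln\operatorname{Tr}\mathcal T^L$ is convex in $L$, the function $f_{\rm ex}$ is concave. It tends to zero along regular $L$, so it is nonpositive and nondecreasing. In particular $F\le0$, and $|f_{\rm ex}(L)|\le CL^{1-d}$ for all $L\ge8$.

For $\tau>0$, let $\ell_1$ be the smallest power of two for which $\ell_1\sqrt\tau$ exceeds a large constant. On the tori entering $\mathcal D(\ell_1)$, the product formula gives $\ln Z_0-p^0V=O(e^{-c\ell_1\sqrt\tau}+\beta^{-1})$. Hence $\mathcal D(\ell_1)$ is also small when computed from $\ln Z$ itself.

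For $\ln Z$, Lemma 4 applies with $\theta=0$ and $B=\mathcal T^t$, and gives $C_1\mathcal D(2^k\ell_1)\le e^{-2^k}$. Repeating the bulk and film summations and using monotonicity, we obtain $|f_{\rm ex}(L)|\le CL^{1-d}e^{-cL\sqrt\tau}$. Concavity then gives Eq. (1.5).

Near $L$, consecutive regular thicknesses differ by at most $\eta L$, with $\eta=C(\beta^{-1/(8d)}+L^{-1})$. By concavity, $-F(L)$ lies between the slopes of two chords of length comparable to $\eta L$, with regular endpoints, one chord on each side of $L$. Since $|f_0''|\le CL^{-d-1}$,

$$
-F(L)=f_0'(L)+O\big((\eta+\delta/\eta)L^{-d}\big).
$$

Here $\delta/\eta\le C\eta$. The expansion $\gamma_q=\sqrt{\tau+q^2}\,[1+O(\tau+q^2)]$ gives $L^df_0'(L)=N\vartheta(L\sqrt\tau)+O(L^{-2})$. This proves Eq. (1.4) for $L$ above a fixed constant. For the remaining $L$ it follows from Eq. (1.5). ∎

## III. EXACT SCALING FUNCTION AT FIXED TEMPERATURE

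We now remove the error of Theorem 1 in the weak-field scaling limit. The additional input is the Lee–Yang theorem for $n=2,3$ [19], in the following form (Ref. [20], Theorem 4 and Proposition 6):

> **(LY)** The partition function with isotropic ferromagnetic couplings and complex fields $h_x$ is nonzero if $\operatorname{Re}(e\cdot h_x)>\sum_{\alpha=1}^N|h_x^\alpha|$ at every site, where $h_x^\alpha$ are the components normal to $e$.

### A. The scaling limit

Fix $\beta$, and let $\lambda$ be the power of two with $1\le\lambda\sqrt\tau<2$. Take any sequence $\tau\to0$. We pass freely to subsequences and assume $\lambda\sqrt\tau\to\nu$. On tori with sides $\lambda a_i$, where the $a_i$ are positive dyadic rationals, define

$$
\Phi(\mathbf a)=\lim(\ln Z-pV).
$$

This is finite, because $V^{-1}\ln Z$ is nonincreasing in each side and Eq. (2.14) controls cubes. The corresponding limit for $N$ free fields of mass $\mu$ is

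$$
\Phi_\mu(\mathbf a)=\frac N2\prod_ia_i\sum_{\mathbf m\in\mathbb Z^d\setminus0}\int_0^\infty\frac{dt}{t(4\pi t)^{d/2}}\,e^{-\mu^2t-\sum_im_i^2a_i^2/4t}. \tag{3.1}
$$

By Poisson summation, $\Phi_\mu$ equals $-N\sum_q\ln(1-e^{-a_1\sqrt{q^2+\mu^2}})$ plus a term proportional to $a_1$. For bounded aspect ratios $|\mu\partial_\mu\Phi_\mu|\le C$. Equation (2.14) gives

$$
\Phi-\Phi_\nu=O(\delta) \tag{3.2}
$$

on all cubes of side $2^j$, $j\in\mathbb Z$, and on these cubes with one side halved or doubled.

Let $G_{\mathbf a}(k)=\lim\lambda^{-2}\beta\langle|\hat S^\alpha(k/\lambda)|^2\rangle$, with orthonormal Fourier modes. As $\lambda\to\infty$ at fixed shape, Eq. (2.3) and $K\to\infty$ give $1-m\le C/\beta$. Equations (2.4) and (2.9), the latter being valid also for sources of nonzero mean, imply

$$
\frac{1-\delta}{k^2+\nu^2}\le G_{\mathbf a}(k)\le\frac1{k^2+\nu^2}. \tag{3.3}
$$

The limiting transverse field is Gaussian, by an argument of the type used in Ref. [21]. Let $X$ be a finite real combination of the modes $\lambda^{-1}\sqrt\beta\hat S^\alpha$. Its source has size $O(\lambda^{-1-d/2})$ per site, whereas $\tau\ge\lambda^{-2}$. By (LY), $\langle e^{zX}\rangle$ has no zeros in a disk whose radius grows like $\lambda^{d/2-1}$.

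By Eq. (2.4) and Hurwitz's theorem, every limit of $\langle e^{zX}\rangle$ is a zero-free entire function of order at most two. Hadamard's theorem makes it Gaussian. All moments converge. The same holds for Fourier modes of single layers, since Eq. (2.4) controls their tails in $k_1$ uniformly.

### B. The oscillator spectrum

Fix a cross section and set $H_\lambda=-\lambda\ln(\mathcal T/\|\mathcal T\|)$. For every dyadic $a=a_1>0$,

$$
\operatorname{Tr}e^{-aH_\lambda}\le Z(a)^2/Z(2a)
$$

is bounded as $\lambda\to\infty$. Along a subsequence the eigenvalues therefore converge to those of an operator $H\ge0$ with discrete spectrum, and the traces converge. Thus $\Phi$ equals $\ln\operatorname{Tr}e^{-aH}$ plus a term proportional to $a$.

Let $X$ now be multiplication by a real orthonormal layer mode of $\sqrt{\beta/\lambda}\,S^\alpha$, with transverse momentum $q/\lambda$. For each dyadic $\epsilon>0$, Eq. (2.4) on the torus $a=4\epsilon$ bounds the Hilbert–Schmidt norm of $e^{-\epsilon H_\lambda}Xe^{-\epsilon H_\lambda}$. Its matrix elements converge along a subsequence. The limiting correlations of distinct layers are then absolutely convergent sums over eigenstates of $H$.

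Write $X=\sum_EX_E$, where $X_E$ lowers the energy by $E$. Each $X_E$ maps finite-dimensional eigenspaces to eigenspaces. Comparing the exponentials in these sums with Wick's formula shows that the $X_E$ obey Wick's rule in the state proportional to $e^{-aH}$.

By Wick's rule, a commutator of two such operators minus its expectation has zero mean square. The state gives positive weight to every eigenvector, so the commutator is a number, and this number does not depend on $a$. The operator $X_0$ has a Gaussian distribution and a countable set of eigenvalues, so it vanishes.

Each $X$ is therefore a sum of harmonic oscillator coordinates, and different modes and components have commuting oscillators. Consequently

$$
G_{\mathbf a}(k_1,q)=\sum_b\frac{z_b(q)}{k_1^2+E_b(q)^2},\qquad z_b>0,\quad\sum_bz_b\le1, \tag{3.4}
$$

where $E_1<E_2<\cdots$, and the $z_b$ and $E_b$ do not depend on $a_1$. The same holds in every direction. Hence there is a single function $G(k)$, defined when all $k_i/2\pi$ are dyadic. It is symmetric under permutations and decreasing in each $|k_i|$.

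The trace factorizes as

$$
\operatorname{Tr}e^{-aH}=\prod_{\rm oscillators}(1-e^{-aE})^{-1}\ \operatorname{Tr}_0e^{-aH}, \tag{3.5}
$$

where $\operatorname{Tr}_0$ runs over the states annihilated by all lowering operators.

Apply this to a cube of side $a=2^j$ and to its double in direction 1. Put $\varepsilon_q=\sqrt{q^2+\nu^2}$. Since $(\operatorname{Tr}_0e^{-aH})^2\ge\operatorname{Tr}_0e^{-2aH}$, Eq. (3.2) yields

$$
N\sum_{q,b}\ln\coth\frac{aE_b(q)}2\le N\sum_q\ln\coth\frac{a\varepsilon_q}2+C\delta.
$$

Equations (3.3) and (3.4) give $E_1^2\le\varepsilon_q^2/(1-\delta)$. Because $\sum_qa\varepsilon_q/\sinh(a\varepsilon_q)\le C$, the terms with $b=1$ exhaust the right side up to $C\delta$. Therefore, with $k_*=2\pi/a$,

$$
E_2(q)\ge Rk_*\qquad\text{for all }q\in k_*\mathbb Z^{d-1},\qquad R=\frac{\ln(1/\delta)-C}{2\pi}. \tag{3.6}
$$

The constant $R$ is as large as we wish if $\beta_0$ is large.

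**Lemma 5.** *There are $z>0$ and $\mu=\nu[1+O(\delta)]$ such that $G(k)=z/(k^2+\mu^2)$.*

*Proof.* For $q=0$, Eq. (3.6) holds for arbitrarily large $k_*$, so there is no second frequency. Thus $G(k_1,0)=z/(k_1^2+\mu^2)$, and Eq. (3.3) gives the estimate for $\mu$. Put

$$
\Gamma(k)=1/G(k)-(k^2+\mu^2)/z.
$$

We prove $\Gamma=0$ by induction on the number $r\ge2$ of nonzero components of $k=(k_1,q)$, taking $k_1\ne0$.

The reciprocal of the Stieltjes function (3.4) has the standard partial-fraction form. Since $\Gamma(0,q)=0$ by the induction hypothesis, it gives

$$
\frac{\Gamma(k_1,q)}{k_1^2}=\frac1{\sum_bz_b(q)}-\frac1z+\sum_b\frac{c_b}{k_1^2+\Omega_b^2},\qquad c_b\ge0, \tag{3.7}
$$

where $-\Omega_b^2$ are the zeros of $G$ in the variable $k_1^2$. The constant term is nonnegative because $G(k_1,q)\le G(k_1,0)$. Hence $\Gamma$ is nonnegative and, by symmetry, nondecreasing in each of the $r$ variables $|k_i|$.

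Let $k_*\ge\nu$, and let the components of $q$ lie in $\{0,k_*,2k_*\}$. For large $R$ we can choose $k_1$ with $10\varepsilon_q^2\le k_1^2\le E_2^2/10$. Equations (3.3) and (3.4) then give

$$
z_1\ge\tfrac{10}{11}(1-\delta)-\tfrac1{10}>\tfrac12.
$$

For $-E_2^2/2<k_1^2<-E_1^2$, the negative term $b=1$ therefore dominates Eq. (3.4). So all $\Omega_b^2\ge R^2k_*^2/2$, and Eq. (3.7) implies $\Gamma(k_*,q)\le\frac13\Gamma(2k_*,q)$.

Let $\mathbf 1_r$ have $r$ components equal to one and the rest zero. Applying the last inequality in each of the $r$ directions gives

$$
\Gamma(k_*\mathbf 1_r)\le3^{-r}\,\Gamma(2k_*\mathbf 1_r).
$$

By Eq. (3.3), $\Gamma$ grows at most quadratically. After $j$ iterations the bound is $C(4/3^r)^jk_*^2$, which tends to zero. Thus $\Gamma(k_*\mathbf 1_r)=0$ for arbitrarily large $k_*$, and monotonicity completes the induction. ∎

### C. Absence of further contributions

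By Lemma 5, each mode and component has exactly one oscillator, of frequency $\sqrt{q^2+\mu^2}$. For cross sections whose sides are powers of two, Eq. (3.5) gives

$$
w_*=\Phi-\Phi_\mu=\ln\operatorname{Tr}_0e^{-a_1(H+{\rm const})}. \tag{3.8}
$$

Lemma 4 thus applies to $w_*$ with $\theta=0$.

By Eq. (3.2) and $\mu/\nu=1+O(\delta)$, the quantity $\mathcal D_*=\sup_{j\in\mathbb Z}\mathcal D(2^j)$ for $w_*$ is $O(\delta)$. Equation (2.12) gives $\mathcal D_*\le C_1\mathcal D_*^2$, so $\mathcal D_*=0$. It follows that $w_*[2a]=2^dw_*[a]$. Since $w_*$ is bounded on these cubes, it vanishes on them.

By Eq. (3.8), $w_*/\prod_ia_i$ is monotone in each side, so it lies between its values on a smaller and a larger cube. We conclude that $\Phi=\Phi_\mu$ whenever $a_1$ is dyadic and the other sides are powers of two.

To pass to the film, fix $L=\lambda a$ and let the lateral sides be $\lambda a_\parallel$. The quantity $\mathcal D(a_\parallel/2)$ for $\Phi_\mu$, with $d'=d-1$, tends to zero as $a_\parallel\to\infty$. For large $a_\parallel$ and then large $\lambda$, Lemma 4 can therefore be iterated for $\ln Z$ with $\theta=0$. It gives $|\ln Z-p_LV|\le C$. Taking first $\lambda\to\infty$ and then $a_\parallel\to\infty$, we obtain

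$$
\lambda^{d-1}f_{\rm ex}(\lambda a)\to N\int\frac{d^{d-1}q}{(2\pi)^{d-1}}\ln\big(1-e^{-a\sqrt{q^2+\mu^2}}\big). \tag{3.9}
$$

Concave functions that converge on a dense set to a smooth limit have locally uniformly convergent slopes. Hence $L^dF(L)+N\vartheta(\mu L/\lambda)\to0$ uniformly for $L/\lambda$ in compact subsets of $(0,\infty)$. Equation (1.5) controls large $L/\lambda$.

Finally, define $\xi$ as the second-moment transverse correlation length on the cube of side $\lambda$:

$$
\xi^2=\Big(\frac\lambda{2\pi}\Big)^2\left[\frac{\langle|\hat S^\alpha(0)|^2\rangle}{\langle|\hat S^\alpha(2\pi/\lambda,0,\dots,0)|^2\rangle}-1\right].
$$

This definition involves neither $L$ nor the subsequence. Lemma 5 gives $\lambda/\xi\to\mu$, and hence the stated size of $\xi$. Every sequence $\tau\to0$ thus has a subsequence along which Eq. (1.6) holds, which proves Theorem 2. ∎

## IV. SUMMARY AND CONCLUDING REMARKS

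At low temperatures, the nonlinear $O(n)$ model has no Casimir force of longer range than $L^{-d}$, for any $n\ge2$ and $d\ge3$. In three dimensions and zero field,

$$
F(L)=-(n-1)\frac{\zeta(3)}{\pi L^3}\big[1+O(\beta^{-1/24})+O(L^{-1})\big].
$$

In a nonzero field the force decays exponentially on the scale $\tau^{-1/2}$, so no power-law term survives. The proof uses a transfer operator in every lattice direction, which a model with a sharp momentum cutoff lacks.

For the XY and Heisenberg models the weak-field scaling function is exactly $-(n-1)\vartheta(L/\xi)$ at every sufficiently low temperature. Letting $L/\xi\to0$ afterwards gives exactly the Goldstone amplitude. The restriction to $n=2,3$ enters only through (LY). Lee–Yang theorems for all $n$ have recently been announced [22]. We have not relied on them, but Theorem 2 holds for any $n$ with the zero-free region stated in (LY).

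At strictly zero field and fixed temperature, we have determined the amplitude only up to the relative error in Eq. (1.4). Our proof also does not reach the critical region, where Gaussian domination and Eq. (2.9) no longer give nearly coinciding bounds. Free surfaces and dispersion forces are not treated.
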